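\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{Finding Even Cycles: A Short Proof via the Spectral Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    How quickly can one find a cycle of length exactly $2k$ in an undirected
    graph with $m$ edges? Dahlgaard, Knudsen and St\"ockel [STOC 2017] showed
    that $k^{O(k)}m^{2k/(k+1)}$ time suffices. Their analysis counts
    \emph{capped $k$-walks} using a specially designed matrix norm.
    Vassilevska Williams and Westover [ITCS 2025] simplified it at the price
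    of polylogarithmic factors. Both proofs rest on dyadic decompositions and
    on an unbalanced version of the Bondy--Simonovits theorem.

    We give a short proof of the full bound that uses none of these tools. The
    key step shows that, for any non-negative node weights, a bipartite graph
    without $2k$-cycles has a node whose neighbourhood is light once $2k$
    neighbours are ignored. Deleting such nodes one at a time bounds the
    largest eigenvalue, and a single quadratic form then bounds the number of
    capped $k$-walks.
\end{abstract}

\section{Introduction}
Let $G$ be a simple undirected graph with $n$ nodes and $m$ edges. We consider
the task of reporting a cycle of length exactly $2k$ (a $C_{2k}$) in $G$, or
concluding that there is none. For constant $k$, Monien~\cite{Monien} did this
in $O(nm)$ time and Yuster and Zwick~\cite{YZ} in $O(n^2)$ time, while Alon,
Yuster and Zwick~\cite{AYZ} gave bounds in terms of $m$ alone. By a theorem of
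Bondy and Simonovits~\cite{BS}, a graph with no $C_{2k}$ has $O(kn^{1+1/k})$
edges, so the natural counterpart of $n^2$ in terms of $m$ is $m^{2k/(k+1)}$.
Dahlgaard, Knudsen and St\"ockel attained this bound, and our contribution is a
simpler proof of their theorem.

\begin{theorem}[\cite{DKS}]\label{thm:main}
    There is a deterministic algorithm that, given an integer $k\ge2$ and an
    undirected graph $G$ with $m$ edges, runs in time $k^{O(k)}m^{2k/(k+1)}$
    and returns a $C_{2k}$ of $G$ whenever $G$ has one.
\end{theorem}

We keep the algorithm of~\cite{DKS} and replace its analysis. That algorithm is
a black box reduction to the following classical subroutine, which is the only
result on graphs that we use without proof.

\begin{proposition}[Monien~\cite{Monien}]\label{prop:monien}
    Given a graph $H$ and a node $u$ of $H$, one can find a $C_{2k}$ through
    $u$, or decide that there is none, deterministically in time
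    $k^{O(k)}(\abs{V(H)}+\abs{E(H)})$.
\end{proposition}

\subsection{Capped $k$-walks}
Number the nodes of $G$ so that $\deg(v_1)\le\dots\le\deg(v_n)$, and write
$G_{\le i}$ for the subgraph induced by $v_1,\dots,v_i$.

\begin{definition}[\cite{DKS}]
    A \emph{capped $k$-walk} is a walk with $k$ edges that, for some $i$,
    starts in $v_i$ and stays inside $G_{\le i}$.
\end{definition}

The work of the algorithm is charged to these walks, and the difficulty of
Theorem~\ref{thm:main} lies in counting them.

\begin{lemma}\label{lem:walks}
    Suppose that $G_{\le t}$ has no $C_{2k}$ and that
    $\deg(v_t)\le m^{2/(k+1)}$. Then at most $2(13k)^{k-1}m^{2k/(k+1)}$ capped
    $k$-walks start in $\{v_1,\dots,v_t\}$.
\end{lemma}

The case $t=n$ is the main lemma of~\cite{DKS}, with the factor
$(O(k^2))^{k-1}$ improved to $(O(k))^{k-1}$.

\subsection{Techniques and overview}
The plan of bounding capped walks by an operator norm of the adjacency matrix
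comes from~\cite{DKS}. There the combinatorial input is a bound on the number of
edges between two sets of nodes, which is a statement about $0/1$ vectors. Such
vectors do not determine the spectral norm up to a constant factor
(see~\cite{Lev}). The proof in~\cite{DKS} works instead with the norm
$\norm{x}_\phi=\int_0^\infty\abs{\{i : \abs{x_i}\ge s\}}^{1/2}\,ds$, shows that
$0/1$ vectors do suffice for it, and balances several estimates across dyadic
scales.

We put the vector into the combinatorial argument from the start. We treat its
entries as node weights, run a breadth-first search from the heaviest node, and
measure the balls by weight rather than by size. If every neighbourhood stayed
heavy after the removal of any $2k$ nodes, the balls would grow faster than $m$
edges allow (Lemma~\ref{lem:light}). Hence there is always a node that is cheap
to delete, and this bounds the ordinary spectral norm
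(Lemma~\ref{lem:spectral}). Lemma~\ref{lem:walks} follows by applying that bound
to the vector of square roots of degrees.

\subsection{Related work}
\paragraph{Earlier analyses.}
The simplest previous analysis that we know of is by Vassilevska Williams and
Westover~\cite[Section~2]{VW}. They replace $\norm{\cdot}_\phi$ by $k$ nearly
regular layers, chosen by repeated dyadic pigeonholing. This loses a factor
$O(\log^{k+1}n)$, so it does not give Theorem~\ref{thm:main} in full. Nakos, Ngo
and Panayi~\cite{NNP} return to $\norm{\cdot}_\phi$ in their work on listing
even cycles, and so avoid this loss. Both \cite{DKS} and \cite{VW} need the fact
that a graph with no $C_{2k}$ has
$O\big(k((\abs{A}\abs{B})^{(k+1)/(2k)}+\abs{A}+\abs{B})\big)$ edges between any
two sets $A$ and $B$ (see also Naor and Verstra\"ete~\cite{NV}). Our proof does
not use it.

\paragraph{Borrowed ideas.}
Section~\ref{sec:alg} is the reduction of~\cite{DKS}. The sparsity of
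consecutive levels of a breadth-first search (Lemma~\ref{lem:orient}), its proof
by colouring branches of the search tree, and its use to make balls grow go back
to Bondy and Simonovits~\cite{BS} and Yuster and Zwick~\cite{YZ}. The ignored
neighbours in Lemma~\ref{lem:spectral} are handled as in Hayes's eigenvalue
bound for graphs with an orientation of small out-degree~\cite{Hayes} (see
also~\cite{Alon}). Our final count of walks is a version without degree classes
of the last step in~\cite{DKS,VW}. What we add is the weighted
Lemma~\ref{lem:light} and the route through the spectral norm that it makes
possible.

\subsection{Notation}
Throughout, $k\ge 2$, the input graph $G$ has $m\ge1$ edges, and $\deg$ denotes
degree in $G$. As usual for bounds in terms of $m$, we assume that $G$ has no
isolated nodes, so $n\le 2m$. We set
\[
    D=m^{1/(k+1)},\qquad\text{so that}\qquad m^{2k/(k+1)}=mD^{k-1}.
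\]
For a graph $H$ we write $H[S]$ for the subgraph induced by $S$ and $X_H$ for
the adjacency matrix. For a vector $x$ indexed by nodes we write
$x(S)=\sum_{v\in S}x_v$. The symbol $\norm{\cdot}$ denotes the Euclidean norm of
a vector and the corresponding operator (spectral) norm of a matrix.

\section{Finding even cycles}\label{sec:alg}
We first derive the theorem from Lemma~\ref{lem:walks}, whose proof follows in
Section~\ref{sec:walks}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Bucket sort the nodes by degree and perform rounds $i=1,2,\dots,n$. Round
    $i$ inserts $v_i$ and its edges to earlier nodes, so that the current
    adjacency lists describe $G_{\le i}$. A breadth-first search in $G_{\le i}$
    then collects, in time $O(1+\abs{E_i})$, the set $E_i$ of edges that have
    an endpoint at distance less than $k$ from $v_i$. We apply
    Proposition~\ref{prop:monien} to $v_i$ in the graph formed by $v_i$ and
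    $E_i$, and stop if it returns a cycle.

    If the last node of some $C_{2k}$ is $v_i$, then all edges of this cycle
    are in $E_i$, so a cycle is returned in round $i$ at the latest. Thus the
    algorithm is correct. It takes time $k^{O(k)}(m+\sum_i\abs{E_i})$, where
    the sum is over the rounds performed.

    At most one round returns a cycle, and at most $2m/D^2=2D^{k-1}$ rounds
    have $\deg(v_i)>D^2$. Together they contribute at most $m+2mD^{k-1}$ to the
    sum. The other rounds, if any, form an initial segment $1,\dots,t$, and
    $G_{\le t}$ has no $C_{2k}$ since none of them returned a cycle. Each edge
    $e\in E_i$ is the last edge of a capped $k$-walk from $v_i$: follow a
    shortest path in $G_{\le i}$ to a nearest endpoint of $e$, and spend the
    remaining steps going back and forth on $e$. Lemma~\ref{lem:walks}
    therefore gives $\sum_{i\le t}\abs{E_i}\le 2(13k)^{k-1}mD^{k-1}$, and the
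    total time is $k^{O(k)}mD^{k-1}$.
\end{proof}

\section{Bounding the number of capped $k$-walks}\label{sec:walks}
The absence of $2k$-cycles enters only through the following classical fact. We
include its proof in Section~\ref{sec:omitted}.

\begin{lemma}\label{lem:orient}
    Let $H$ be a bipartite graph with no $C_{2k}$, and let $B$ be the set of
    nodes within distance $k$ of a node $u$. The edges of $H[B]$ can be
    oriented so that every out-degree is at most $2k$.
\end{lemma}

We use it to find a node with a light neighbourhood. Below, $N(v)$ is the set of
neighbours of $v$ in $H$.

\begin{lemma}\label{lem:light}
    Let $H$ be a bipartite graph with at least one node, at most $m$ edges and
    no $C_{2k}$, and give each node $v$ a weight $x_v\ge0$. Then there are a
    node $v$ and a set $S\subseteq N(v)$ with $\abs{S}\le 2k$ such that
    \[
        x(N(v)\setminus S)\le 2kD\,x_v .
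    \]
\end{lemma}
\begin{proof}
    Suppose that the inequality fails for all such $v$ and $S$. Let $u$ be a
    node of maximum weight, let $B_i$ be the set of nodes within distance $i$
    of $u$, and orient $H[B_k]$ as in Lemma~\ref{lem:orient}.

    Let $0\le i<k$ and $v\in B_i$, so that $N(v)\subseteq B_{i+1}$. Taking $S$
    to be the set of out-neighbours of $v$ shows that the in-neighbours of $v$
    have total weight more than $2kD\,x_v$. Each node is an in-neighbour of at
    most $2k$ nodes, so summing over $v\in B_i$ gives
    $2k\,x(B_{i+1})\ge 2kD\,x(B_i)$. Hence $x(B_k)\ge D^kx_u$. Now take
    $S=\emptyset$ and sum over $v\in B_k$ to get
    \[
        2km\,x_u\;\le\;2kD\,x(B_k)\;<\;\sum_{v\in B_k}x(N(v))
        \;\le\;\sum_{v\in B_k}\abs{N(v)}\,x_u\;\le\;2m\,x_u ,
    \]
    a contradiction.
\end{proof}

Applying this repeatedly gives our main technical lemma.

\begin{lemma}\label{lem:spectral}
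    If a graph $F$ has at most $m$ edges, maximum degree at most $D^2$ and no
    $C_{2k}$, then $\norm{X_F}\le 13kD$.
\end{lemma}
\begin{proof}
    As $X_F$ is symmetric and non-negative, there is a unit vector $x\ge0$ with
    $\norm{X_F}=x^{\mathsf T}X_Fx=2\sum_{vw\in E(F)}x_vx_w$. A random
    bipartition of the nodes cuts each edge with probability $1/2$, so $F$ has
    a spanning bipartite subgraph $H$ with
    \[
        \norm{X_F}\le 4\sum_{vw\in E(H)}x_vx_w .
    \]
    Delete the nodes of $H$ one at a time. In each step, apply
    Lemma~\ref{lem:light} to the remaining graph with the weights $x$, delete
    the node $v$ it provides, and call the accompanying set $S_v$. Charging
    each edge to the endpoint deleted first, and then using the AM--GM
    inequality, we obtain
    \[
        \sum_{vw\in E(H)}x_vx_w
        \;\le\;\sum_v\Big(2kD\,x_v^2+\sum_{w\in S_v}x_vx_w\Big)
        \;\le\;2kD+\sum_v\sum_{w\in S_v}
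            \Big(\frac{D\,x_v^2}{2}+\frac{x_w^2}{2D}\Big).
    \]
    Each set $S_v$ has at most $2k$ elements. Each node $w$ lies in at most
    $D^2$ of these sets, because $w\in S_v$ only if $v$ is a neighbour of $w$.
    So the double sum is at most $kD+D/2$, and
    $\norm{X_F}\le(12k+2)D\le 13kD$.
\end{proof}

It remains to count the walks.

\begin{proof}[Proof of Lemma~\ref{lem:walks}]
    Let $F=G_{\le t}$ and let $y_i=\sqrt{\deg(v_i)}$ for $i\le t$, so that
    $\norm{y}^2\le 2m$. A capped $k$-walk from $v_i$, where $i\le t$, consists
    of a walk with $k-1$ edges in $F$ from $v_i$ to some $v_j$ with $j\le i$,
    followed by one more edge. There are at most $\deg(v_j)\le y_iy_j$ choices
    for that edge. By Lemma~\ref{lem:spectral}, the number of these walks is at
    most
    \[
        \sum_{i,j\le t}X_F^{k-1}[i,j]\,y_iy_j
        \;=\;y^{\mathsf T}X_F^{k-1}y
        \;\le\;\norm{X_F}^{k-1}\norm{y}^2
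        \;\le\;2(13k)^{k-1}mD^{k-1}.\qedhere
    \]
\end{proof}

\section{Omitted proof}\label{sec:omitted}
We finish with the classical argument, following~\cite{BS,YZ}, that was
postponed in Section~\ref{sec:walks}.

\begin{proof}[Proof of Lemma~\ref{lem:orient}]
    Fix a breadth-first search tree $T$ rooted at $u$, with levels
    $L_0,L_1,\dots$. Since $H$ is bipartite, every edge of $H[B]$ joins $L_i$
    to $L_{i+1}$ for some $0\le i<k$. We claim that, for each such $i$, every
    non-empty subgraph of $H_i=H[L_i\cup L_{i+1}]$ has a node of degree at most
    $k$. Given the claim, orient $H_i$ by repeatedly deleting such a node and
    directing its remaining edges away from it. A node belongs to at most two
    of the graphs $H_i$, so its total out-degree is at most $2k$.

    If the claim fails, some $H_i$ has a connected subgraph $J$ of minimum
    degree at least $k+1$. The set $U=V(J)\cap L_i$ has more than one node, so
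    its lowest common ancestor $r$ in $T$ lies in $L_{i-h}$ for some $h$ with
    $1\le h\le i<k$. Colour each node of $U$ by the child of $r$ whose subtree
    contains it. By the choice of $r$, at least two colours occur. Any two
    nodes of different colours are joined in $T$ by a path of length $2h$ whose
    inner nodes lie in levels before $L_i$, and hence outside $J$.

    A path in $J$ between two nodes of different colours alternates between $U$
    and $L_{i+1}$. So some $w\in L_{i+1}$ has neighbours $a$ and $b$ in $J$ of
    different colours. Starting at $w$, greedily build a path $P$ in $J$ that
    avoids $a$ and $b$ and has $k-h$ nodes in each of the two levels. This is
    possible because each step excludes at most $(k-h-1)+2\le k$ neighbours of
    the current node. The path has $2(k-h)-1$ edges and ends in a node
    $z\in U$. One of $a$ and $b$, say $a$, has a colour different from that of
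    $z$. The edge $aw$, the path $P$ and the path in $T$ from $z$ to $a$ now
    form a cycle of length $1+(2(k-h)-1)+2h=2k$, a contradiction.
\end{proof}

\end{document}
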